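# Euler's sums of reciprocals from one finite identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the evaluations in Euler's *De summis serierum reciprocarum*: all the values $\zeta(2k)$, and all the power sums of the reciprocal roots of $\sin s=y$. Removing the poles from the iterated double-angle formula for the cotangent leaves an average of $N$ values of one fixed smooth function. Each differentiation of this average gains a factor $1/N$, and the evaluations follow. They need no integral, no infinite product, no infinite partial fraction expansion and no interchange of limits. Euler's products follow from the same identity.

## 1. Euler's results

The main theorem of [1] is the following (§§2, 17, 18).

**Theorem 1.** *The numbers $z_k=\pi^{-2k}\sum_{n\ge1}n^{-2k}$ satisfy*
$$\sum_{j=0}^{k-1}\frac{(-1)^j\,z_{k-j}}{(2j+1)!}=\frac{(-1)^{k-1}\,k}{(2k+1)!}\qquad(k\ge1).$$
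*In particular they are all rational, and*
$$z_1,\dots,z_6=\frac16,\ \frac1{90},\ \frac1{945},\ \frac1{9450},\ \frac1{93555},\ \frac{691}{6825\cdot93555}.$$

This is the case $y=0$ of Euler's study of the equation $\sin s=y$. For the other cases, let $0<|A|\le\pi/2$ and $y=\sin A$, and put
$$F(s)=1-\frac{\sin s}{y}=\sum_{j\ge0}c_js^j,\qquad \rho_n=n\pi+(-1)^nA\quad(n\in\mathbb Z).$$
Sums and products over the roots $\rho_n$ are taken in Euler's order $n=0,1,-1,2,-2,\dots$.

**Theorem 2** (§§7–15). *For every $k\ge1$ the series $P_k=\sum_n\rho_n^{-k}$ converges, and*
$$P_k+c_1P_{k-1}+\dots+c_{k-1}P_1+kc_k=0.$$

Euler deduced both theorems from the following factorizations, which he did not prove in [1]. We prove them last and make no use of them.

**Theorem 3** (§§5, 16). *For every complex $s$,*
$$\frac{\sin s}{s}=\prod_{n\ge1}\Bigl(1-\frac{s^2}{n^2\pi^2}\Bigr),\qquad F(s)=\prod_n\Bigl(1-\frac s{\rho_n}\Bigr).$$

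## 2. Earlier proofs, and what is new

Theorem 1 follows quickly from residue calculus or the theory of Fourier series. The simplest proofs I know that avoid those theories fall into three groups.

**Proofs through an infinite expansion.** One proves $\cot x=\sum_n1/(x+n\pi)$, expands each term in a geometric series, and rearranges the double series. The best-known short proof of the expansion is Herglotz's [2]. An older one, due to Schröter [3], takes a termwise limit in identity (1) below. One can also obtain the sine product from Wallis-type integrals [4].

**Proofs through finite trigonometric sums.** For $\zeta(2)$ alone, Hofbauer [5] uses the double-angle formula and the inequality $0<\sin^{-2}t-t^{-2}<1$ on $(0,\pi/2)$. Variants are given by Ooura [6] and, with machine verification, by Gamboa [7]. For all $k$, Apostol [8] extends the argument of Cauchy, the Yagloms and Papadimitriou by finding the asymptotics of finite sums of $\cot^{2k}$. Farmer and Rhoades [9, §6] repeatedly apply $z\,d/dz$ to $\log(z^N-1)$, which amounts to differentiating (1). They expand the high derivatives by a recursion.

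**Proofs through integrals.** Ciaurri, Navas, Ruiz and Varona [10] integrate Bernoulli polynomials against cosines and telescope. In [11] they give further arguments, with Euler and Apostol–Euler polynomials, for sums equivalent to those of Theorem 2. Beukers, Calabi and Kolk [12] express the sums for $y=1$ as volumes of polytopes.

**What is new.** The theorems are Euler's and identity (1) is classical. The new step is to *subtract the poles from (1) before differentiating it or passing to a limit*. The chain rule then gives a single estimate, (3) below, for every exponent and every $y$. The high derivatives never have to be computed, and the infinite expansion never has to be proved.

The function $\cot x-1/x$ also appears in Herglotz's proof, and for exponent 2 the estimate is essentially Hofbauer's. So I claim no gain for $\zeta(2)$ in isolation. The gain is that Euler's whole theorem now takes about as much work as that one case. To my knowledge this argument has not been published. Section 6 lists the steps it removes from the proofs above.

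## 3. Proof of Theorem 1

Let
$$S(x)=\frac{\sin x}{x}=1-\frac{x^2}{3!}+\frac{x^4}{5!}-\cdots,\qquad g(x)=\frac{S'(x)}{S(x)}=\cot x-\frac1x .$$
Since $S$ is smooth, even and positive on $(-\pi,\pi)$, the function $g$ is smooth and odd there. Put $C_j=\max_{|t|\le3}|g^{(j)}(t)|$. Throughout, $N$ runs over $2,4,8,\dots$, and $I_N$ is the set of the $N$ integers $n$ with $-N/2\le n<N/2$.

**Double.** For $x\notin\pi\mathbb Z$,
$$\cot x=\frac1N\sum_{n\in I_N}\cot\frac{x+n\pi}{N}.\tag{1}$$
Indeed, the summand depends only on $n$ modulo $N$. The case $N=2$ is the double-angle formula $\cot x=\frac12\bigl(\cot\frac x2+\cot\frac{x+\pi}2\bigr)$. Applying that formula to term $n$ gives terms $n$ and $n+N$ of the case $2N$.

**Subtract the poles.** Substituting $\cot t=1/t+g(t)$ on the right of (1) gives
$$\cot x=\sum_{n\in I_N}\frac1{x+n\pi}+R_N(x),\qquad R_N(x)=\frac1N\sum_{n\in I_N}g\Bigl(\frac{x+n\pi}{N}\Bigr).\tag{2}$$
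If $|x|\le N$, every argument of $g$ has absolute value at most $1+\pi/2<3$. So the chain rule gives
$$|R_N^{(j)}(x)|\le C_jN^{-j}\qquad(|x|\le N).\tag{3}$$

**Differentiate.** Move the term $1/x$ to the left of (2), so that the left side is $g(x)$. Both sides are now smooth near $0$. Differentiating $2k-1$ times at $0$ and using (3), we get
$$\frac{g^{(2k-1)}(0)}{(2k-1)!}=-\sum_{n\in I_N,\ n\ne0}\frac1{(n\pi)^{2k}}+O(N^{1-2k}).$$
Let $N\to\infty$. This shows that the Taylor coefficient of $x^{2k-1}$ in $g$ is $-2z_k$. Comparing coefficients of $x^{2k-1}$ in $Sg=S'$ and dividing by $-2$ gives the recurrence. ∎

Comparing coefficients here is just Leibniz's rule, so convergence of the Taylor series of $g$ is not needed.

*Remark.* Define the Bernoulli numbers by $t/(e^t-1)=\sum B_jt^j/j!$. Since $1+xg(x)=ix+2ix/(e^{2ix}-1)$, the result takes the familiar form $z_k=(-1)^{k-1}2^{2k-1}B_{2k}/(2k)!$.

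## 4. Proof of Theorem 2

For $k\ge2$ the series converges absolutely. For $k=1$ it converges because its terms tend to $0$ and
$$\frac1{\rho_n}+\frac1{\rho_{-n}}=\frac{2(-1)^nA}{A^2-n^2\pi^2}=O(n^{-2}).$$
In both cases $P_k=\lim_N\sum_{n\in I_{2N}}\rho_n^{-k}$.

The case $k=1$ also needs $R_N$ itself to be small. The points $(\pi/2+n\pi)/N$, $n\in I_N$, are symmetric about $0$, and $g$ is odd. Hence $R_N(\pi/2)=0$, and (3) with the mean value theorem gives
$$|R_N(x)|\le C_1\,|x-\pi/2|\,/N\qquad(|x|\le N).\tag{4}$$

Now put $u=(A-s)/2$ and $v=(\pi-A-s)/2$. Then $\sin A-\sin s=2\sin u\sin v$, so $-F'/F=\frac12(\cot u+\cot v)$. Also
$$2(u+n\pi)=\rho_{2n}-s,\qquad 2(v+n\pi)=\rho_{2n+1}-s.$$
Applying (2) at $u$ and at $v$ therefore gives, wherever $F(s)\neq0$,
$$-\frac{F'(s)}{F(s)}=\sum_{n\in I_{2N}}\frac1{\rho_n-s}+\frac{R_N(u)+R_N(v)}2.\tag{5}$$

Take the Taylor coefficient of $s^{k-1}$ at $s=0$. The finite sum contributes $\sum_{n\in I_{2N}}\rho_n^{-k}$. The contribution of the last term tends to $0$, by (3) if $k\ge2$ and by (4) if $k=1$. Thus $P_k$ is the coefficient of $s^{k-1}$ in $-F'/F$. Comparing coefficients of $s^{k-1}$ in $F\cdot(-F'/F)=-F'$ gives the recurrence. ∎

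**Euler's examples.** For $A=\pi/2$ we have $\rho_{2n}=\rho_{2n+1}=(4n+1)\pi/2$, and so
$$\sum_{m\ge0}\frac{(-1)^{mk}}{(2m+1)^k}=\frac12\Bigl(\frac\pi2\Bigr)^kP_k .$$
Here $-F'/F=\sec s+\tan s$, whose coefficients are
$$P_1,P_2,\ldots=1,\ 1,\ \tfrac12,\ \tfrac13,\ \tfrac5{24},\ \tfrac2{15},\ \tfrac{61}{720},\ \tfrac{17}{315},\ \dots$$
This gives the sums $\pi/4,\ \pi^2/8,\ \pi^3/32,\ \pi^4/96,\dots$ of §§10–13. Their successive quotients give the formulas of §19. The choices $A=\pi/4$ and $A=\pi/3$ give the series of §14 and §15.

## 5. Proof of Theorem 3

The proof of this theorem is the only one that uses complex numbers. The function $S$ has no zero in the complex disc $|t|<\pi$, because $\sin t=0$ means $e^{2it}=1$. Hence (1)–(5) hold for complex arguments, with $C_j$ now the maximum over the disc $|t|\le3$. For (4), integrate $R_N'$ along the segment from $\pi/2$ to $x$.

Let $(f,p_N)$ be either of the pairs
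$$f=S,\quad p_N(s)=\prod_{n\in I_N,\ n\ne0}\Bigl(1+\frac s{n\pi}\Bigr);\qquad\qquad f=F,\quad p_N(s)=\prod_{n\in I_{2N}}\Bigl(1-\frac s{\rho_n}\Bigr).$$
Fix a disc $D$ centred at $0$. By (2) or (5), together with (4),
$$\frac{p_N'}{p_N}-\frac{f'}f=h_N,$$
where $h_N$ is holomorphic on $D$ for large $N$ and tends to $0$ uniformly there.

Let $H_N(s)=\int_0^sh_N$. The quotient $p_N/(fe^{H_N})$ has derivative zero on $D$ minus finitely many points, which is a connected set, and it equals $1$ at $0$. So $p_N=fe^{H_N}$ throughout $D$, and $p_N\to f$.

Finally, both infinite products converge in the stated order. For the first this is clear. For the second, the factors tend to $1$ and
$$\Bigl(1-\frac s{\rho_n}\Bigr)\Bigl(1-\frac s{\rho_{-n}}\Bigr)=1+\frac{s^2-2(-1)^nAs}{A^2-n^2\pi^2}=1+O(n^{-2}).$$
In each case $p_N$ differs from a partial product by one factor tending to $1$. The value of the product is therefore $f(s)$. ∎

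## 6. In what sense the proof is simpler

The proof of Theorem 1 rests on two facts: the double-angle formula, and the smoothness of $\cot x-1/x$ on $(-\pi,\pi)$. The rest is a one-line induction, differentiation of a finite sum, and one limit of numbers with an explicit error bound.

| Proof of Theorem 1 | Steps it needs that Section 3 does not |
|---|---|
| Herglotz [2] | Continuity, periodicity and a duplication formula for the infinite series; an argument at a maximum point; rearrangement of a double series |
| Via Schröter [3] | A dominated termwise limit in (1); rearrangement of a double series |
| Via Wallis-type integrals [4] | An integral recurrence; a limit of ratios of integrals; passage from the product to power sums |
| Apostol [8] | A polynomial with roots $\cot^2\frac{j\pi}{2m+1}$; Newton's identities; an induction on $k$ for the asymptotics |
| Farmer–Rhoades [9] | Roots of unity; a recursive expansion of the high derivatives; passage to the limit in that expansion |
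| Ciaurri et al. [10] | Properties of Bernoulli polynomials; an integral recurrence; the Dirichlet kernel; the $C^1$ Riemann–Lebesgue lemma |
| Beukers–Calabi–Kolk [12] | A change of variables in $2k$ dimensions; the volume of a polytope |

The first two routes already use both of our facts, since they end by reading off the Taylor coefficients of $x\cot x$. Section 3 shows that their work on infinite series of functions can be omitted. The error $O(N^{1-2k})$ also has the true order of the tail of $\sum n^{-2k}$, so the shorter argument loses nothing in the rate of convergence.
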